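# Auditing First-Order Temporal Policies over Evolving Sparse Logs in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An audit log is usually incomplete and is filled in out of order: future events have not happened, records from other sites arrive late, and some predicates await human judgement. We give a deterministic algorithm that maintains the three-valued verdict of a first-order real-time temporal policy at every time point while the log grows in any order. Its total running time over all updates is $O(N^{1+\varepsilon})$, where $N$ is the size of the entire input. Policies may nest quantifiers, negation, and past and future operators freely, provided each temporal subformula is guarded by an atom or has at most one free variable. The tuples on which predicates may hold are given at the start and must form a nowhere dense structure. Nothing is assumed about when they hold. This extends the theorem of Grohe, Kreutzer and Siebertz from first-order logic to first-order temporal logic over unboundedly many time points. For such policies and logs, it also solves the problem, posed by Garg, Jia and Datta, of caching under all forms of log incompleteness. Under standard complexity hypotheses, the bound fails without sparsity, without guards, or if log entries can be overwritten.

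## 1 Introduction

Privacy regulations constrain who may disclose what, after which consents, and by which deadlines. Garg, Jia and Datta [17] express such rules in first-order temporal logic and check them against three-valued logs, in which an atom may be unknown. Their algorithm, `reduce`, is rerun whenever the log gains information. It instantiates quantifiers one tuple at a time, so the exponent of its running time grows with the policy. Their paper ends by asking for caching techniques that work under every form of incompleteness, and not only when the whole past is known.

We show that, for a large class of policies on sparse data, all iterations of an audit together cost little more than reading the log once.

**Policies.** We use first-order logic with real-time *since* and *until*. Quantifiers and negation are unrestricted. The only condition is that a temporal subformula with two or more free variables be accompanied by an atom containing them. This covers the whole monodic fragment [20] and both example policies of [17].

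**Audit logs.** Each predicate has a *range*, the set of tuples on which it may ever hold. For instance, a range may list the doctor–patient pairs between which a disclosure is possible. We assume that the ranges come from a nowhere dense class. Such classes include all classes of bounded degree, of bounded treewidth, or with an excluded minor, and they allow hubs of arbitrary degree. Within the ranges, atoms may hold at any times and be revealed in any order.

**Policy enforcement.** Sparsity alone does not make the usual caches efficient. Suppose a subformula says that a patient's ward is currently locked. Each locking event then changes its value for every patient on the ward. A late record is worse, because it can change these values at many time points at once. With $n$ individuals and $T$ time points, a subformula has $nT$ truth values, and an almost linear algorithm cannot write them down.

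Our algorithm covers the data by overlapping clusters and gives each cluster its own short timeline. A long stretch in which nothing concerns a cluster becomes a single step, labelled by a formula from a fixed finite set. All clusters idle on the same stretch share this label.

Two things must be arranged. Quantifiers must not reach outside a cluster, and shared labels must change rarely. Gaifman-type normal forms [16] achieve the first, but they introduce negations and so lose the monotonicity needed for the second. We prove a locality lemma that instead names a few vertices, and whose output remains sound however the log grows. A label can then be the disjunction of all its earlier versions, so it changes only a constant number of times.

**Summary of contributions.**

- A deterministic algorithm that maintains all verdicts under arbitrary log extensions in total time $O(N^{1+\varepsilon})$ on nowhere dense data, and $N(\log N)^{O(1)}$ on data of bounded expansion (Theorem 4.1).
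- Almost linear model checking for this logic on temporal graphs with nowhere dense footprint and unbounded lifetime (Corollary 5.1).
- Reductions showing that none of the three main hypotheses can be dropped (Theorem 6.1).

**Organization.** Sections 2 and 3 define policies and logs. Section 4 presents the algorithm, Section 5 two special cases, and Section 6 the lower bounds. Section 7 discusses earlier work, and Section 8 concludes. The appendices contain the deferred proofs.

## 2 Policy Logic

Policies are written in a temporal logic. The algorithm works with a smaller logic on graphs.

### 2.1 Syntax of Policies

There are *frame relations* $g$, which are known and do not depend on time, and *log predicates* $R$. Each log predicate $R$ has a frame relation $g_R$ of the same arity, its *range*. Formulas are given by

$$\alpha,\beta ::= R(\bar x)\mid g(\bar x)\mid x=y\mid \top\mid\neg\alpha\mid\alpha\wedge\beta\mid\exists x\,\alpha\mid\alpha\ \mathsf{Since}_D\ \beta\mid\alpha\ \mathsf{Until}_D\ \beta .$$

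Here $D$ is an interval of nonnegative reals whose finite endpoints are integers. We omit $D=[0,\infty)$. The temporal operators are strict, that is, they exclude the present. We define $\vee$, $\to$ and $\forall$ as usual, and $\mathsf{Once}\,\beta=\beta\vee(\top\ \mathsf{Since}\ \beta)$. A *policy* is a formula without free variables.

**Definition 2.1.** A policy is *temporally guarded* if each subformula $\psi$ with main connective $\mathsf{Since}$ or $\mathsf{Until}$ either has at most one free variable, or occurs as $g(\bar x)\wedge\psi$ with all free variables of $\psi$ among $\bar x$.

The following are relational versions of the two examples in [17].

**Example 2.2.** Protected information may be sent only for treatment or with consent:

$$\begin{aligned}\forall p,p',m,u,q,a.\ &\mathtt{send}(p,p',m)\wedge\mathtt{purp}(m,u)\wedge\mathtt{tagged}(m,q,a)\wedge\mathtt{phi}(a)\\&\to(\mathtt{doctor}(p',q)\wedge\mathtt{treatment}(u))\vee\mathsf{Once}\ \mathtt{consents}(q,p,p',a).\end{aligned}$$

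The temporal subformula is false outside the range of $\mathtt{consents}$. That range can therefore be added as a guard without changing any verdict.

**Example 2.3.** A request must be answered as soon as feasible and within 30 days. With $\beta=\exists q,m\,(\mathtt{records}(q)\wedge\mathtt{send}(q,p,m)\wedge\mathtt{contains}(m,p,a))$, the policy is

$$\forall p,a.\ \mathtt{req}(p,a)\to\beta\vee\big(\neg\mathtt{feasible}(p,a)\wedge(\neg\mathtt{feasible}(p,a)\ \mathsf{Until}_{[0,30]}\ \beta)\big).$$

The implication is true outside the range of $\mathtt{req}$, which can thus serve as the guard.

### 2.2 A Smaller Logic on Graphs

Fix $q\ge1$. A *vocabulary* has finitely many unary symbols of three kinds: *colours*, *marks* and *state predicates*. Each state predicate has a *rank* in $\{1,\dots,q\}$. A *structure* $M$ is a graph with an interpretation of these symbols in which each mark holds at no more than one vertex.

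We write $M\le M'$ if $M'$ arises from $M$ by enlarging state predicates. We write $\varphi(M)$ for the set defined by $\varphi$ in $M$, and $B_e(Y)$ for the set of vertices within distance $e$ of $Y$.

For $0\le j\le q$, let $F_j$ be the closure under $\wedge$ and $\vee$ of:

- $\top$, $\bot$, and $C(x)$, $\neg C(x)$ for colours and marks $C$;
- $S(x)$ for state predicates $S$ of rank at most $j$;
- $\mathrm{dist}(x,y)\le e$ and $\mathrm{dist}(x,y)>e$ for $e\le4^j$;
- if $j\ge1$, the formulas $Qy\,\psi$ and $Qy\in B_e(x)\,\psi$, where $Q\in\{\exists,\forall\}$, $\psi\in F_{j-1}$ and $e\le3\cdot4^{j-1}$.

A formula is *local* if all its quantifiers have the form $Qy\in B_e(x)$. The following facts are immediate by induction.

1. $F_{j-1}\subseteq F_j$, and $M\le M'$ implies $\varphi(M)\subseteq\varphi(M')$ for $\varphi\in F_j$.
2. $F_j$ is closed under substituting a formula of $F_i$ with one free variable for a state predicate of rank $i$. The same holds for local formulas.
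3. Up to renaming bound variables and the laws of distributive lattices, $F_j$ has finitely many formulas with given free variables.

We keep formulas in a normal form as in fact 3. Every operation on formulas then takes constant time.

## 3 Partial Logs and Semantics

**Frames.** A *frame* is a finite structure interpreting the frame relations. We assume that these include the unary relation of all elements and a true nullary relation. An infinite domain adds nothing as long as only finitely many elements occur in the other relations: of the remaining elements, it suffices to keep as many as the policy has variables.

The *graph of a frame* has a vertex for each element and for each tuple of each relation. A path of length two joins a tuple to each of its entries. Colours identify elements, relations and positions in tuples. Let $n$ be the number of vertices.

A *depth-$r$ minor* of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. A class of graphs is *nowhere dense* if, for every $r$, its depth-$r$ minors omit some complete graph. It has *bounded expansion* if, for every $r$, they have bounded average degree [21].

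**Partial logs.** The time points $1,\dots,T$ have given rational time stamps $\tau_1<\dots<\tau_T$. A *partial log* assigns to each atom $R(\bar a)$ at each time point one of the values $\mathtt{ff}<\mathtt{uu}<\mathtt{tt}$ (false, unknown, true). Atoms outside the range of $R$ are false.

Formulas are evaluated in Kleene's logic, as in [17]. Negation exchanges $\mathtt{tt}$ and $\mathtt{ff}$, conjunction is minimum, and $\exists$ is maximum. Further,

$$(\alpha\ \mathsf{Since}_D\ \beta)(t)=\max_{t'<t,\ \tau_t-\tau_{t'}\in D}\ \min\Big(\beta(t'),\ \min_{t'<t''<t}\alpha(t'')\Big),$$

and $\mathsf{Until}_D$ is the mirror image. The *verdict* at $t$ is the value of the policy at $t$.

**Log extension.** Initially all atoms inside the ranges are unknown. There are two kinds of update.

- A *set* update makes one unknown atom at one time point true or false. Its size is 1.
- A *close* update names $R$, $t$ and a list $E$ of unknown atoms. It makes all unknown $R$-atoms at $t$ false, except those in $E$. Its size is $1+|E|$.

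Each pair $(R,t)$ is closed at most once. This loses nothing, since the atoms in $E$ can later be set individually. Let $m$ be the total size of the updates, and let $N=n+T+m$. We use a RAM with words of $O(\log N)$ bits, and time stamps fit in a word.

**Forms of incompleteness.** The four forms listed in [17] correspond to different orders of updates.

- *Subjective* atoms stay unknown until a human sets them.
- *Future* time points have received no updates yet.
- *Spatial* incompleteness leaves a predicate unknown until its site reports.
- Gaps in the *past* are filled late. Whether a candidate time point exists at all can be a nullary log predicate, to which the temporal operators are relativised.

## 4 Policy Enforcement

**Theorem 4.1 (Main theorem).** *Let $\varphi$ be a temporally guarded policy, $\mathcal C$ a nowhere dense class of graphs, and $\varepsilon>0$. There is a deterministic algorithm that takes time stamps and a frame whose graph is in $\mathcal C$, and then receives updates one at a time, in any order. At the start and after each update, it reports every verdict that has become $\mathtt{tt}$ or $\mathtt{ff}$. Its total running time is $O(N^{1+\varepsilon})$. If $\mathcal C$ has bounded expansion, the total running time is $N(\log N)^{O(1)}$.*

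We first restate the task as the evaluation of a *rule system*. We then solve that problem by recursion along a decomposition of the graph. Each level of the recursion makes the rules local and distributes them over clusters.

### 4.1 Rule Systems

Fix a coloured graph and a vocabulary. Time is an interval $[0,2^L]$. Halving it repeatedly, down to unit intervals, gives a binary tree of *nodes*.

A rule system evolves in *stages*. At each stage some nodes are *split*. The set of split nodes is closed under ancestors and only grows. The maximal nodes that are not split are the *pieces*. Split nodes and pieces are called *current*.

Each piece has a *description* $(\mu,\sigma)$. Here $\mu$ interprets the marks. The *rule* $\sigma$ gives a formula $\sigma_S(x)\in F_j$ for each state predicate $S$, where $j$ is the rank of $S$. The input at a stage lists the newly split nodes and the new or changed descriptions.

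Predicates of odd rank run forward: they *enter* a node at its left end and *exit* at its right end. Predicates of even rank run backward. The *run* at a stage assigns a vertex set $S(b)$ to each state predicate $S$ and each endpoint $b$ of a piece.

For a current node $J$, let $M_J$ be the structure in which each $S$ is $S(\text{entry of }J)$ and all marks are empty. Let $M_J[\mu]$ be the same structure with marks $\mu$. The run is defined by

$$S(\text{entry of the root})=\emptyset,\qquad S(\text{exit of }I)=\sigma_S(M_I[\mu])$$

for each piece $I$ with description $(\mu,\sigma)$. These equations have a unique solution, by induction on rank and then along time.

A system is *admissible* if the following hold.

- **(A1)** No set $S(b)$ ever shrinks.
- **(A2)** If $(\mu,\sigma)$ describes $I$ at some stage, then $\sigma_S(M_I[\mu])\subseteq S(\text{exit of }I)$ at all later stages, even after $I$ is split or given another description.

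The *size* $p$ of a system is the number of nodes that are ever current. Its *churn* $h$ is the largest number of successive descriptions of one node. A *query* is a formula $\theta(x)\in F_q$ or the negation of one. Its *answer* on a piece $I$ with marks $\mu$ is $\theta(M_I[\mu])$.

**Proposition 4.2 (Translation).** *For each temporally guarded policy there are $q$ and a vocabulary with the following property. An evolving log can be translated online, in total time $O(N\log^2N)$, into an admissible system on the graph of its frame with $L=O(\log N)$, $p=O(N\log N)$ and $h=O(1)$. For each $t$ there are a piece and two queries whose answers on it are nonempty exactly when the verdict at $t$ is $\mathtt{tt}$ and $\mathtt{ff}$, respectively.*

*Proof.* See Appendix A. ∎

### 4.2 Decompositions and Sketches

Put $r=4^q$. The next lemma combines the neighbourhood covers and the splitter strategy of [18].

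**Lemma 4.3 (Decomposition).** *For nowhere dense $\mathcal C$ there is a constant $\lambda=\lambda(\mathcal C,r)$ such that the following holds for every $\delta>0$, with some $d=O(n^\delta)$. Given an $n$-vertex graph $G\in\mathcal C$, one can compute a tree of depth at most $\lambda$ with a graph $G_u$ at each tree vertex $u$. The root carries $G$, and the leaves carry single vertices. Each child $v$ of $u$ has a* cluster *$X_v\subseteq V(G_u)$, and:*

1. *each vertex $x$ of $G_u$ is assigned a child $v$, its* home*, such that $B_r(x)\subseteq X_v$ in $G_u$;*
2. *each vertex of $G_u$ lies in at most $d$ of these clusters;*
3. *$G_v$ is $G_u[X_v]$ without the edges that meet a set $W_v$ of at most $\lambda(4r+1)$ vertices.*

*The time is $O(n\Delta^c)$, where $\Delta=d\log N$. For bounded expansion one can take $d=O(1)$.*

*Proof.* See Appendix B.1. ∎

Here and below, $c$ denotes constants that depend on $q$ and $\lambda$ but not on $\delta$.

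Answers to queries are too large to store, so we store sketches of them. The *profile* of $x\in X_v$ lists its distances in $G_u[X_v]$ to the vertices of $W_v$, with values above $r$ replaced by $\infty$. For $U\subseteq V(G_u)$, let $U_{v,\pi}$ consist of the members of $U$ with home $v$ and profile $\pi$. The *sketch* $\mathrm{sk}_u(U)$ is defined recursively.

- If $u$ is a leaf, it records whether $U$ is empty.
- If the members of $U$ have more than $qd$ different homes, it is the symbol $\mathtt{spread}$.
- Otherwise it is the sorted list of triples $(v,\pi,\mathrm{sk}_v(U_{v,\pi}))$ with $U_{v,\pi}\neq\emptyset$.

An *$e$-net* of $U$ is a sequence of vertices $w_1,\dots,w_s$ at pairwise distance more than $2e$, with $s\le q+1$, such that:

- **(N1)** if $|Y|\le q$ and $U\subseteq B_e(Y)$, then all $w_l$ lie in $B_e(Y)$;
- **(N2)** if $s\le q$, then $U\subseteq B_{2e}(\{w_1,\dots,w_s\})$.

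The vertices of a net need not belong to $U$. Property (N1) persists when $U$ grows, and (N2) persists when $U$ shrinks.

**Lemma 4.4 (Sketches).** *A sketch has size $O(d^\lambda)$ and shows whether its set is empty. Along an increasing or decreasing sequence of sets, the sketch changes $O(d^\lambda)$ times. If $2e\le r$, an $e$-net of $U$ can be computed from $\mathrm{sk}_u(U)$ in time $O(\Delta^c)$.*

*Proof.* See Appendix B.2. ∎

To *serve* a system on $G_u$ is to maintain the sketch of the answer to every query on every piece, and to report the new and changed sketches after each stage. In a *local system*, all rules are local and only local queries need be served.

### 4.3 Making Rules Local

We add marks in phases $1,\dots,q$. Phase $j$ considers every local formula $\alpha(y)\in F_{j-1}$ over the vocabulary built so far, and also its negation. It adds $q+1$ marks for each of these formulas.

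A structure $M$ is *$j$-prepared* if, for each phase $i\le j$ and each formula $\alpha$ of that phase, the marks for $\alpha$ name a $4^{i-1}$-net of $\alpha(M)$. Marks left over are empty.

**Lemma 4.5 (Persistent localization).** *Let $M$ be $j$-prepared. Let $\varphi\in F_j$ be a formula of the original vocabulary with at most $q+1-j$ free variables. There is a local $\varphi^*\in F_j$, using marks up to phase $j$, such that*

$$\varphi^*(M)=\varphi(M),\qquad\varphi^*(M')\subseteq\varphi(M')\quad\text{for all }M'\ge M.$$

*The formula $\varphi^*$ depends only on $\varphi$ and on which marks are empty.*

*Proof.* See Appendix B.3. ∎

The inclusion for $M'\ge M$ is what preserves (A2). Since $\varphi^*$ stays in $F_j$, the radius $r$ does not grow during the recursion.

**Proposition 4.6.** *An admissible system on $G_u$ of size $p$ and churn $h$ can be served using $q+1$ admissible local systems on $G_u$, each of size $p$ and churn $O(h\Delta^c)$. The additional time is $O(ph\Delta^c)$.*

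*Proof.* See Appendix B.4. ∎

### 4.4 Distributing Local Rules over Clusters

Consider a local system on $G_u$, where $u$ is not a leaf. We give each current node $J$ a local rule $\sigma^J$. A piece keeps its own rule.

For a split node $J$ we also define a substitution $\Theta_K$ for each half $K$. It expresses the entry values of $K$ through those of $J$. Let $K$ be the half that $S$ traverses first, and $K'$ the other half. By induction on rank, put

$$\Theta_KS=S(x),\qquad\Theta_{K'}S=\Theta_K\sigma^K_S,\qquad\sigma^J_S=\Theta_{K'}\sigma^{K'}_S.\tag{1}$$

This is well defined because predicates of equal rank have the same first half. Let $\hat\sigma^J_S$ be the disjunction of all values that $\sigma^J_S$ has taken since $J$ was split. By fact 3 of Section 2.2, $\hat\sigma^J$ changes $O(1)$ times.

Each child $v$ receives a system of its own. A node is *split for $v$* if one of its proper descendants has, at some stage so far, been a piece with a mark in $X_v$. Thus every piece $J$ of $v$ is current in the parent system. If $J$ is a piece there too, then $v$ receives its description. Otherwise $v$ receives the rule $\hat\sigma^J$ with empty marks. In both cases the description is translated to $G_v$, as specified in Appendix B.5.

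**Proposition 4.7.** *An admissible local system on $G_u$ of size $p$ and churn $h$ can be served using one admissible system on $G_v$ for each child $v$. These have churn $h+O(1)$ and sizes $p_v$ with $\sum_v(p_v-1)=O(phdL)$. The additional time is $O\big((p+\sum_vp_v)\,h\Delta^c\big)$.*

*Proof.* See Appendix B.5. ∎

### 4.5 Running Time

**Lemma 4.8.** *An admissible system on a single vertex can be served in time $O(ph\log N)$.*

*Proof.* See Appendix B.6. ∎

*Proof of Theorem 4.1.* Translate the log by Proposition 4.2 and decompose the graph by Lemma 4.3. Apply Propositions 4.6 and 4.7 alternately down the decomposition, and Lemma 4.8 at the leaves. A system that receives no input at a stage has unchanged answers and is not called. The sketches at the root give the verdicts.

Each tree vertex carries $O(1)$ systems, over vocabularies of constant size. Let $p_i$ be the total size and $h_i$ the largest churn of the systems passed to depth $i$. Then $p_0=O(N\log N)$, $h_0=O(1)$, and

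$$h_{i+1}=O(h_i\Delta^c),\qquad p_{i+1}=O(nd^{\,i+1}+p_ih_i\Delta^c).$$

The depth is at most $\lambda$. Hence the total time is $O(N\Delta^{c'})$ for a constant $c'$ independent of $\delta$. Take $\delta=\varepsilon/(2c')$. For bounded expansion, $\Delta=O(\log N)$. ∎

## 5 Specific Instances of Enforcement

### 5.1 A Single Audit

Suppose the log is given at once, as a list of its true and unknown atoms. The ranges can then be read from the log: take the tuples that occur in the list. Presenting the list as updates gives the following result.

**Corollary 5.1.** *If these frames come from a nowhere dense class, all verdicts of a temporally guarded policy can be computed in time $O(N^{1+\varepsilon})$. In particular, consider temporal graphs with $n$ vertices, $m$ time-labelled edges and lifetime $T$ whose footprints, the unions of all snapshots, lie in a nowhere dense class. On these, the policy can be checked in time $O((n+m+T)^{1+\varepsilon})$.*

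The case $T=1$ is the theorem of Grohe, Kreutzer and Siebertz [18]. Applying their algorithm to each snapshot would take time of order $Tn^{1+\varepsilon}$.

### 5.2 Runtime Monitoring

Suppose the events arrive in order, and all predicates are closed at each time point before the next begins.

**Corollary 5.2.** *Over a given frame from a nowhere dense class and given time stamps, a temporally guarded policy can be monitored in amortized time $O(N^\varepsilon)$ per event, plus $O((n+T)N^{\varepsilon})$ in total. Each verdict, including one that depends on future obligations, is reported as soon as the three-valued semantics determines it.*

## 6 Necessity of the Hypotheses

The Exponential Time Hypothesis (ETH) rules out a single exponent $c$ such that $k$-Clique is solvable in time $O(n^c)$ for every $k$ [7]. The Orthogonal Vectors hypothesis rules out finding an orthogonal pair between two sets of $n$ vectors in $\{0,1\}^k$ in time $n^{2-\delta}k^{O(1)}$. It follows from the Strong ETH [24].

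**Theorem 6.1.**

1. *(Sparsity.) Let $\mathcal C$ be a subgraph-closed class of graphs that is not nowhere dense. Under ETH, there is no $c$ such that every temporally guarded policy can be audited in time $O(N^c)$ when the frames are the members of $\mathcal C$.*
2. *(Guards.) Under ETH, there is no $c$ such that every policy can be audited in time $O(N^c)$, even if all relations are at most unary and temporal subformulas have at most two free variables.*
3. *(Monotone growth.) Suppose updates may overwrite known values. Under the Orthogonal Vectors hypothesis, some policy with one variable admits no algorithm with total time $O(N^{2-\delta})$ for any $\delta>0$, even if all relations are at most unary.*

*Proof.* See Appendix C. Part 1 is inherited from first-order logic [14]. ∎

Thus, under ETH, a subgraph-closed class admits almost linear auditing of all temporally guarded policies if and only if it is nowhere dense. Part 3 shows that the extension order of [17] is also what makes fast auditing possible.

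## 7 Related Work

**Auditing and monitoring.** Partial logs and their extension order are taken from [17]. The monitors of Chomicki [8] and of Basin et al. [2] cache the satisfying tuples of temporal subformulas. Chowdhury et al. [9] combine such caches with search in the log. These methods assume a complete past. Incomplete logs and out-of-order streams are treated in [1, 3]. These works do not assume sparsity, and several of them allow policies that we exclude. We know of no earlier almost linear bound for a comparable logic, even for a single audit of a complete log.

**Model checking on sparse structures.** First-order logic can be checked in linear time on classes of bounded expansion [14] and in almost linear time on nowhere dense classes [18]. Tractability has recently been extended to monadically dependent classes [11]. These theorems do not apply to a log with an explicit sort for time, since its element–time incidence can be any bipartite graph.

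Döring et al. [10] obtain first-order meta-theorems for temporal graphs. Their result for nowhere dense footprints permits arbitrary quantification over time but takes the lifetime as a parameter.

The data structures of [14, 23] maintain first-order properties of a fixed graph of bounded expansion under changes to single tuples. In our setting, one update may change a temporal subformula on linearly many tuples at linearly many time points. Changing the graph itself is a different problem; see [4].

**Techniques.** The covers and the splitter strategy are from [18]. Ranks with distance atoms and local quantifiers, and the separation lemma (Lemma B.1), follow the rank-preserving locality theorems [12, 18, 19]. Greedily chosen scattered sets are used in [12]. Lemma 4.5 differs from these theorems in keeping formulas positive and sound under extension.

The chain bound for sketches is related to the semi-ladder bounds of [15]. Giving each cluster its own timeline resembles trace slicing [6], and lazy evaluation over dyadic intervals is standard. Appendix A uses the usual encoding of three truth values by two predicates [5], and integer shifts of the time line in the style of [22].

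## 8 Conclusion

On nowhere dense data, temporally guarded policies can be audited in almost linear total time, whatever the order in which information arrives.

The result has limits. Its constants grow very quickly with the policy, so it does not by itself give a practical tool. It does not cover general freeze quantifiers or fixpoints. For evolving logs, the ranges and candidate time stamps must be given in advance. Appendix C shows that sparsity of the true atoms alone would not suffice. It remains open whether a suitable model of growing ranges admits the same bound.

## A Details of the Translation

This appendix proves Proposition 4.2. Using the unary and nullary relations present in every frame, we may assume that every temporal subformula has a guard.

**Accumulators.** Let $\psi$ be $\alpha\ \mathsf{Since}_D\ \beta$ or $\alpha\ \mathsf{Until}_D\ \beta$, and fix values for its free variables. For a real interval $Y$, put

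$$\mathrm{all}(Y)=\min_{\tau_t\in Y}\alpha(t),\qquad\mathrm{hit}(Y)=\max_{\tau_t\in Y}\min(\beta(t),\mathrm{all}(Y_t)).$$

Here $Y_t$ is the part of $Y$ strictly after $\tau_t$ for $\mathsf{Since}$, and strictly before $\tau_t$ for $\mathsf{Until}$. If $Y$ contains no time stamp, the two values are $\mathtt{tt}$ and $\mathtt{ff}$.

Suppose $Y$ is cut into intervals $Y'$ and $Y''$, where $Y''$ is the later one for $\mathsf{Since}$ and the earlier one for $\mathsf{Until}$. Then

$$\begin{aligned}\mathrm{all}(Y)&=\min(\mathrm{all}(Y'),\mathrm{all}(Y'')),\\ \mathrm{hit}(Y)&=\max\big(\mathrm{hit}(Y''),\min(\mathrm{hit}(Y'),\mathrm{all}(Y''))\big).\end{aligned}\tag{2}$$

The *forward accumulators* at a real number $\xi$ are the values all and hit for $(-\infty,\xi)$ and $[\lfloor\xi\rfloor,\xi)$. The *backward accumulators* are those for $(\xi,\lfloor\xi\rfloor+1)$ and $(\xi,\infty)$.

Let the integer $\kappa\ge1$ bound all finite interval endpoints in the policy. For a time stamp $\tau$, the ray $(-\infty,\tau)$ is the disjoint union of $(-\infty,\tau-\kappa)$ and the sets

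$$\{\tau-i\},\qquad(\tau-i,\lfloor\tau\rfloor-i+1),\qquad[\lfloor\tau\rfloor-i+1,\tau-i+1)\qquad(1\le i\le\kappa).$$

Likewise, $(\tau,\infty)$ is the disjoint union of $(\tau+\kappa,\infty)$ and the sets

$$(\tau+i-1,\lfloor\tau\rfloor+i),\qquad[\lfloor\tau\rfloor+i,\tau+i),\qquad\{\tau+i\}\qquad(1\le i\le\kappa).$$

On each of these sets, the condition $|\tau-\tau'|\in D$ is constant. So the value of $\psi$ at $\tau$ is a min–max combination of accumulators at the points $\tau+i$ with $|i|\le\kappa$, and of $\alpha$ and $\beta$ at those of these points that are time stamps.

**Instants.** Let $\nu$ be the nesting depth of temporal operators. The *instants* are the $O(T)$ numbers $\tau_t-i$ with $i$ an integer and $|i|\le\nu\kappa$. If $z<z'$ are consecutive instants, no time stamp lies strictly between $z+i$ and $z'+i$ for any such $i$. This gives two recurrences.

- The forward accumulators at $z'+i$ arise from those at $z+i$ by adjoining the point $z+i$, using (2).
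- The backward accumulators at $z+i$ arise from those at $z'+i$ by adjoining the point $z'+i$.

There is one exception. If $\lfloor z\rfloor<\lfloor z'\rfloor$, the new bounded interval contains no time stamp, and its values are reset. At the first instant the forward intervals contain no time stamp, and at the last instant the backward intervals contain none.

**State predicates.** Represent a three-valued quantity $A$ by the two conditions $A^+$ ("$A=\mathtt{tt}$") and $A^-$ ("$A=\mathtt{ff}$"). Negation swaps them. Minimum acts as $(\wedge,\vee)$, maximum as $(\vee,\wedge)$, and existential quantification as $(\exists,\forall)$ over element vertices.

For each log predicate $R$ and each shift $|i|\le\nu\kappa$, take state predicates $\mathrm{Yes}$, $\mathrm{No}$ and $\mathrm{Shut}$ of rank 1. Suppose $z$ is an instant and $z+i$ is a time stamp. We arrange below that, at $z$, the atom with tuple vertex $w$ is true at time $z+i$ iff $\mathrm{Yes}(w)$, and false iff $\mathrm{No}(w)\vee\mathrm{Shut}(w)$.

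For a temporal subformula inside $k$ others, take two state predicates for each accumulator and each shift $|i|\le(k+1)\kappa$. At instant $z$ they represent that accumulator at $z+i$, on the tuple vertices of the guard. Their values on other vertices are never used.

The relation "$w$ is the vertex of the tuple $\bar x$ of $g$" is first-order definable from the graph and its colours. It lets us pass between tuples and their vertices. Now consider a subformula inside $k$ temporal operators, and a shift $|i|\le k\kappa$ for which $z+i$ is a time stamp. Treat each temporal subformula together with its guard. By induction, both conditions of the subformula at $z+i$ are expressed by formulas positive in the state predicates at $z$.

These formulas and the recurrences depend on $z$ only through finitely many cases. Assign ranks to the accumulators from inner to outer subformulas, odd for forward and even for backward. Choose each rank $j$ so large that the formulas for $\alpha^\pm$ and $\beta^\pm$ on tuple vertices lie in $F_{j-1}$. Each recurrence combines these, by $\wedge$ and $\vee$, with accumulators of the same rank at the same vertex. It therefore lies in $F_j$. Finally choose $q$ at least as large as all ranks, and so that the two conditions for the policy at shift 0 lie in $F_q$.

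**Layout.** Let $n'$ be the least power of two with $n'\ge n$. Give each instant a block of length $4n'$, and append padding blocks to reach a power of two. The quarters of a block are its *header*, *slot area*, *main piece* and *trailer*. Initially each quarter is a piece. Only slot areas are ever split further. Every rule not specified below is the identity $\sigma_S=S(x)$.

The main pieces carry the recurrences. The header of the first instant and the trailer of the last instant initialise the accumulators by the rules $\top$ and $\bot$.

Now fix $R$ and $i$, and consider the block of the instant $z=\tau_t-i$. Its slot area has a unit interval for each vertex. When an update first mentions an $R$-atom at $t$, by setting it or listing it in $E$, we make the unit interval of its vertex $w$ a piece, with a mark $\mathrm{Mark}$ on $w$. The rules are as follows.

- On the header, $\mathrm{Yes}$ and $\mathrm{No}$ have rule $\bot$. The rule for $\mathrm{Shut}$ is $\bot$ before $(R,t)$ is closed and $\top$ afterwards.
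- Once an atom is set true, the rule for $\mathrm{Yes}$ on its piece is $\mathrm{Yes}(x)\vee\mathrm{Mark}(x)$. Atoms set false are treated in the same way with $\mathrm{No}$.
- Before closing, $\mathrm{Shut}$ has rule $\bot$ throughout the slot area. Afterwards its rule is $\mathrm{Shut}(x)\wedge\neg\mathrm{Mark}(x)$ on the pieces of atoms mentioned up to and including the closing, and the identity on the other pieces.

By induction on rank and time, the structure $M_I$ of the main piece $I$ of $z$ holds the intended values at $z$. The main piece of the instant $\tau_t$ therefore gives the verdict at $t$.

**Admissibility and cost.** At any fixed endpoint, $\mathrm{Yes}$ and $\mathrm{No}$ only grow. $\mathrm{Shut}$ is empty before the relevant closing and constant afterwards. The accumulators have fixed positive rules, so they grow too. This proves (A1).

For (A2), only headers and slot areas need checking. An old rule for $\mathrm{Yes}$ or $\mathrm{No}$ adds a subset of what its interval adds now. An old rule for $\mathrm{Shut}$ is either $\bot$, or was issued after closing and is still exact. The rules for accumulators remain exact.

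Each mention of an atom creates $O(\log n)$ nodes. A piece changes its description $O(1)$ times for each pair $(R,i)$. The stated bounds follow. ∎

## B Proofs from Section 4

### B.1 Proof of Lemma 4.3

We may assume that $\mathcal C$ is closed under subgraphs. Its $n$-vertex graphs have $O(n^{1+\delta})$ edges, and $O(n)$ edges in the case of bounded expansion [21]. We use two further published results.

*Covers* [18, Theorem 6.2]. For each $r$ and $\delta>0$, one can compute in time $O(n^{1+\delta})$ a family of connected subgraphs of $G\in\mathcal C$, each of radius at most $2r$, such that every ball of radius $r$ lies in one of them and every vertex lies in $O(n^\delta)$ of them. For bounded expansion, the construction of [18, Section 6], applied to the vertex order computed in [13], gives constant overlap in linear time.

*Uniform quasi-wideness* [21]. For each $\rho$ there is $s$, and for each $k$ there is $n_0$, such that the following holds. For any $n_0$ vertices of a graph $G\in\mathcal C$, there is a set $Y$ with $|Y|\le s$ such that $k$ of the vertices lie outside $Y$ and have pairwise distance more than $\rho$ in $G-Y$.

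Take $d=\Theta(n^\delta)$, or $d=O(1)$ for bounded expansion, large enough to bound the overlap for all subgraphs of $G$. The children of $u$ correspond to the members of a cover of $G_u$. Singleton clusters are leaves.

Consider a branch of clusters $X_1\supseteq X_2\supseteq\cdots$, each with at least two vertices. For each $i$, choose $x_i\in X_i$ and a breadth-first tree from $x_i$ in the graph that the parent induces on $X_i$. For $a\le i$, let $P_{ai}$ be the path from $x_i$ to $x_a$ in the $a$th tree. Its length is at most $4r$. Put

$$W_i=X_i\cap\bigcup_{a\le i}P_{ai}.$$

The vertices of $W_i$ become isolated, so they lie in no later cluster of this branch. In particular, the $x_i$ are distinct. Also $P_{ai}$ and $P_{a'i'}$ are disjoint when $a<i<a'<i'$, because the second path lies in $X_i\setminus W_i$.

Apply uniform quasi-wideness with $\rho=4r$ and $k=2s+2$. If the branch had $n_0$ clusters, we would obtain $2s+2$ of the $x_i$ at pairwise distance more than $4r$ in $G-Y$. Pairing them consecutively gives $s+1$ disjoint paths of length at most $4r$. One of these avoids $Y$, a contradiction. So we can take $\lambda=n_0$, which does not depend on $\delta$.

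The graphs at depth $i$ have at most $nd^i$ vertices in total. Homes are found by breadth-first search from the boundary of each cluster, and profiles by search from each vertex of $W_v$. The total time is $O(n\Delta^c)$. ∎

### B.2 Proof of Lemma 4.4

The number of profiles is constant. So a sketch that is not $\mathtt{spread}$ lists $O(d)$ smaller sketches, which gives the size bound.

Along an increasing sequence, a sketch that is $\mathtt{spread}$ stays so. Before that, at most $qd$ homes appear, and each change is a change of one of $O(d)$ smaller sketches, each again along an increasing sequence. Induction gives $O(d^\lambda)$ changes. Reversing the sequence handles the decreasing case.

Let $x$ have home $v$, and let $e\le r$. Every path of length at most $e$ from $x$ stays in $X_v$. Writing $\pi_x$ and $\pi_y$ for profiles, we have $\mathrm{dist}_{G_u}(x,y)\le e$ exactly when $y\in X_v$ and

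$$\mathrm{dist}_{G_v}(x,y)\le e\quad\text{or}\quad\pi_x(w)+\pi_y(w)\le e\ \text{ for some }w\in W_v.\tag{3}$$

By recursion, such distances can be tested in time $O(\log n)$.

*Claim.* For $|Y|\le q$ and $e\le r$, whether $U\subseteq B_e(Y)$ depends on $U$ only through $\mathrm{sk}_u(U)$.

This is clear at a leaf. Suppose the sketch is $\mathtt{spread}$. The set $Y$ meets at most $qd$ clusters, so the home cluster of some $x\in U$ avoids $Y$. Then $x\notin B_e(Y)$.

Otherwise, consider each nonempty $U_{v,\pi}$. The second alternative in (3) is the same for all its members. If it holds for some $y\in Y\cap X_v$, the whole class is covered. If not, the class is covered exactly when $U_{v,\pi}\subseteq B_e(Y\cap X_v)$ in $G_v$, and induction applies. This proves the claim.

We next compute a small set $U'$ with the same sketch as $U$. The *address* of a vertex of $G_u$ is its sequence of homes and profiles down to a leaf. During preprocessing, store all addresses in a trie. For each prefix, also store one vertex for each possible next home.

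A sketch is the trie of the addresses of $U$, cut off at the prefixes that are $\mathtt{spread}$. For each complete address in it, take its unique vertex. For each $\mathtt{spread}$ prefix, take $qd+1$ vertices with that prefix and distinct next homes. These exist because $U$ contains such vertices. The resulting set $U'$ has size $O(d^\lambda)$ and the same sketch as $U$.

Greedily choose vertices of $U'$ at pairwise distance more than $2e$, stopping after $q+1$. They satisfy (N1) and (N2) for $U'$. By the claim, they satisfy both for $U$. ∎

### B.3 Proof of Lemma 4.5

**Lemma B.1 (Separation).** *Let $\psi(\bar x,\bar y)\in F_j$ be local. On tuples with $\mathrm{dist}(\bar x,\bar y)>4^j$, it is equivalent in all structures to a positive Boolean combination of local formulas of $F_j$, each with its free variables within $\bar x$ or within $\bar y$.*

*Proof.* Use induction on $\psi$. A distance literal between the two sides is constant. Other literals concern one side, and $\wedge$ and $\vee$ are immediate.

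Consider $\exists z\in B_e(x)\,\chi$, say with $x\in\bar x$. Then $\mathrm{dist}(\bar xz,\bar y)>4^j-3\cdot4^{j-1}=4^{j-1}$. By induction, write $\chi$ as $\bigvee_i\beta_i(\bar x,z)\wedge\alpha_i(\bar y)$, and move the quantifier onto each $\beta_i$. For $\forall$, use conjunctive normal form. ∎

We prove Lemma 4.5 by induction on $\varphi$. Literals are unchanged, and $*$ commutes with $\wedge$, $\vee$ and local quantifiers.

It remains to treat $\varphi(\bar x)=Qy\,\psi$ with $\psi\in F_{j-1}$. Here $|\bar x|\le q$, and the induction hypothesis applies to $\psi$. Put $e=4^{j-1}$. Let $\chi=\psi^*$ if $Q=\exists$, and $\chi=\neg\psi^*$ if $Q=\forall$. By Lemma B.1, in all structures,

$$\exists y\,\chi\iff\bigvee_{x\in\bar x}\exists y\in B_e(x)\,\chi\ \vee\ \bigvee_i\big(\beta_i(\bar x)\wedge\mathrm{Far}_{\alpha_i}(\bar x)\big),\tag{4}$$

where

$$\mathrm{Far}_\alpha(\bar x)=\exists y\,(\mathrm{dist}(y,\bar x)>e\wedge\alpha(y)).$$

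If $Q=\exists$, the $\alpha_i$ and $\beta_i$ are local formulas of $F_{j-1}$. If $Q=\forall$, they are negations of such formulas.

Let $w_1,\dots,w_s$ be the net named in phase $j$ for $\alpha=\alpha_i$. Define

$$\mathrm{Loc}_\alpha(\bar x)=\bigvee_{l\le s}\mathrm{dist}(w_l,\bar x)>e\ \vee\ \bigvee_{x\in\bar x}\exists y\in B_{3e}(x)\,\big(\mathrm{dist}(y,\bar x)>e\wedge\alpha(y)\big).$$

If $\mathrm{Mark}_l$ names $w_l$, then $\mathrm{dist}(w_l,\bar x)>e$ abbreviates $\bigwedge_{x\in\bar x}\forall z\in B_e(x)\,\neg\mathrm{Mark}_l(z)$.

*Property (N1) gives $\mathrm{Loc}_\alpha\Rightarrow\mathrm{Far}_\alpha$.* If some $w_l$ lies outside $B_e(\bar x)$, then so does some vertex satisfying $\alpha$. The second disjunct implies $\mathrm{Far}_\alpha$ directly.

*Property (N2) gives $\mathrm{Far}_\alpha\Rightarrow\mathrm{Loc}_\alpha$.* Suppose all $w_l$ lie in $B_e(\bar x)$. A ball of radius $e$ contains at most one of them, so $s\le q$. A witness for $\mathrm{Far}_\alpha$ is then within $2e$ of some $w_l$, and hence within $3e$ of $\bar x$.

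Replace each $\mathrm{Far}$ by $\mathrm{Loc}$ on the right of (4). Let $\varphi^*$ be the result if $Q=\exists$, and its negation if $Q=\forall$. After negations are pushed inward, $\varphi^*$ is a local formula of $F_j$. Both implications hold in $M$, so $\varphi^*(M)=\varphi(M)$.

Now let $M'\ge M$. If $Q=\exists$, the sets defined by the $\alpha_i$ have grown, so (N1) still holds. If $Q=\forall$, they have shrunk, so (N2) still holds. In either case $\varphi^*$ implies $Qy\,\psi^*$ in $M'$. By induction, this implies $\varphi$. ∎

### B.4 Proof of Proposition 4.6

We define local systems $\mathcal P_0,\dots,\mathcal P_q$ with the same pieces as the given system. The system $\mathcal P_j$ has the state predicates of rank at most $j$, the original marks, and the marks up to phase $j$. We show by induction that its run agrees with the given run on these predicates. This is vacuous for $\mathcal P_0$.

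At each stage, process the systems in order. On each piece $I$, the system $\mathcal P_{j-1}$ supplies the sketches for the formulas of phase $j$, because these mention only ranks below $j$. Lemma 4.4 turns the sketches into nets. With the resulting marks, the structure $M_I$ of the given run is $j$-prepared.

The description of $I$ in $\mathcal P_j$ extends that in $\mathcal P_{j-1}$ by these marks and by the rules $\sigma_S^*$ for $S$ of rank $j$. By the equality in Lemma 4.5, the given run solves the equations of $\mathcal P_j$. The solution is unique, so the runs agree, and (A1) follows.

At a later stage $M_I$ has grown. By the inclusion in Lemma 4.5, the old $\sigma_S^*$ with its old marks defines a subset of what the old $\sigma_S$ defines. So (A2) is inherited too.

A query $\theta\in F_q$ is answered by $\theta^*$ in $\mathcal P_q$, and $\neg\theta$ by $\neg\theta^*$.

For the cost, let the *$j$-record* of a piece consist of its given description and the sketches used in phases $1,\dots,j$. It determines the description in $\mathcal P_j$. While the $j$-record is constant, the marks of $\mathcal P_j$ are fixed and $M_I$ grows. Each answer in $\mathcal P_j$ then moves monotonically, so its sketch changes $O(d^\lambda)$ times. Hence a piece has $O(hd^{\lambda j})$ successive $j$-records. We work on a piece only when one of its records or reported sketches changes, at cost $O(\Delta^c)$ each time. ∎

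### B.5 Proof of Proposition 4.7

Fix a child $v$. For $0\le j\le q$, let

$$Z_j=\{x\in X_v: B_{4^j}(x)\subseteq X_v\text{ in }G_u\}.$$

Let $H_v\subseteq Z_q$ be the set of vertices with home $v$. Enumerate $W_v$, and let $C_{i,a}$, for $a\le r$, be the ball of radius $a$ in $G_u[X_v]$ around its $i$th vertex. All these sets are computed with the decomposition.

For a structure $M$ on $G_u$, let $M|v$ be the following structure on $G_v$. Colours and marks are intersected with $X_v$. A state predicate of rank $j$ is intersected with $Z_j$. The sets $Z_j$, $H_v$ and $C_{i,a}$ are added as colours.

**Lemma B.2 (Restriction).** *For each local $\varphi\in F_j$ there is $\varphi^v\in F_j$ such that, for all $M$ and all tuples $\bar a$ from $Z_j$,*

$$M\models\varphi(\bar a)\iff M|v\models\varphi^v(\bar a).$$

*In particular, if $M|v\le M'|v$ on ranks up to $j$, then $M\models\varphi(\bar a)$ implies $M'\models\varphi(\bar a)$.*

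*Proof.* First keep all edges of $G_u[X_v]$. Then $\varphi$ itself works, by induction. Indeed, paths of length at most $4^j$ from $Z_j$ stay in $X_v$. Also $Z_j\subseteq Z_i$ for $i\le j$, and $B_{3\cdot4^{j-1}}(Z_j)\subseteq Z_{j-1}$.

Now remove the edges at $W_v$. Replace $\mathrm{dist}(x,y)\le e$ by

$$\mathrm{dist}(x,y)\le e\ \vee\ \bigvee_{i,\ a\le e}\big(C_{i,a}(x)\wedge C_{i,e-a}(y)\big),$$

and replace $\exists y\in B_e(x)\,\psi$ by

$$\exists y\in B_e(x)\,\psi^v\ \vee\ \bigvee_{i,\ a\le e}\big(C_{i,a}(x)\wedge\exists y\,(C_{i,e-a}(y)\wedge\psi^v)\big).$$

Treat $\mathrm{dist}(x,y)>e$ and $\forall$ dually. The result lies in $F_j$. The last assertion follows because $\varphi^v$ is monotone. ∎

Call a rule $\sigma$ *$v$-sound* for a current node $J$ if, for each $S$, with $j$ its rank,

$$\sigma_S(M_J)\cap Z_j\subseteq S(\text{exit of }J)\cap Z_j.$$

Call it *$v$-exact* if equality holds.

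**Lemma B.3 (Composition).** *Suppose that at some stage no piece contained in the current node $J$ has a mark in $X_v$. Then the rule $\sigma^J$ computed at that stage is $v$-exact at that stage and $v$-sound at all later stages. If $J$ is split and $K$ is one of its halves, then at that stage*

$$M_K\models\theta(x)\iff M_J\models(\Theta_K\theta)(x)$$

*for all local queries $\theta$ and all $x\in Z_q$.*

*Proof.* Use induction on the tree at the given stage. For a piece with marks $\mu$, we have $M_J[\mu]|v=M_J|v$. By Lemma B.2, exactness follows from the definition of the run, and later soundness from (A2).

Let $J$ be split, and evaluate at the given stage or a later one. For each half $K$, let $\widetilde M_K$ be the structure in which each $S$ is $(\Theta_KS)(M_J)$ and all marks are empty. Thus $\widetilde M_K\models\psi$ iff $M_J\models\Theta_K\psi$. We show by induction on rank that $\widetilde M_K|v\le M_K|v$ for both halves.

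Let $K$ be the first half for rank $j$, and $K'$ the second. On rank $j$, both $\widetilde M_K$ and $M_K$ hold the entry values of $J$. So the inequality for $K$ holds up to rank $j$. For $S$ of rank $j$ and $x\in Z_j$, we obtain

$$\widetilde M_{K'}\models S(x)\iff\widetilde M_K\models\sigma^K_S(x)\ \Longrightarrow\ M_K\models\sigma^K_S(x)\ \Longrightarrow\ x\in S(\text{exit of }K).$$

The three steps use (1), Lemma B.2, and the soundness of $\sigma^K$. The exit of $K$ is the entry of $K'$, so the inequality for $K'$ holds up to rank $j$. In the same way,

$$M_J\models\sigma^J_S(x)\iff\widetilde M_{K'}\models\sigma^{K'}_S(x)\ \Longrightarrow\ M_{K'}\models\sigma^{K'}_S(x)\ \Longrightarrow\ x\in S(\text{exit of }J).$$

At the given stage the rules of the halves are $v$-exact, so the same induction makes every implication an equivalence. Then $\widetilde M_K|v=M_K|v$, and Lemma B.2 gives the assertion about queries. ∎

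**The child systems.** Section 4.4 assigns a description $(\mu,\sigma)$ to each piece of $v$. We translate it by intersecting the marks with $X_v$ and replacing $\sigma_S$ by $Z_j(x)\wedge\sigma_S^v(x)$, where $j$ is the rank of $S$.

We claim that the run of the child is $S(b)\cap Z_j$, and that (A2) holds for it. Let $J$ be a piece of $v$.

- If $J$ is a piece of the parent, then its equation and (A2) are inherited through Lemma B.2.
- Otherwise no piece strictly inside $J$ has ever had a mark in $X_v$. By Lemma B.3, every disjunct of $\hat\sigma^J$ is $v$-sound now and later, and the current disjunct is $v$-exact. So $\hat\sigma^J$ is $v$-exact now and $v$-sound later. Lemma B.2 again gives the equation and (A2).

Uniqueness of runs proves the claim, and (A1) follows from it.

A node of the child has at most $h$ descriptions while it is a piece of the parent, and $O(1)$ afterwards. The parent has at most $ph$ descriptions, each with $O(1)$ marks. Each mark splits at most $L$ nodes for each of at most $d$ children. This gives the stated churn and sizes.

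**Combining the answers.** For a current node $J$, let $U_J$ be the union of the sets $H_v$ over the children $v$ for which $J$ is not split. Let $\mu_J$ be the marks of $J$ if it is a piece, and empty otherwise. For each local query $\theta$ we maintain

$$a_J(\theta)=\mathrm{sk}_u\big(U_J\cap\theta(M_J[\mu_J])\big).$$

A piece of the parent is split for no child. So on pieces, $a_J(\theta)$ is the required sketch.

Let $K$ be a half of a split node $J$. Then $U_K$ is the disjoint union of $U_J$ and the sets $H_v$ for which $K$ is a piece of $v$. For the root, only the second part is present.

- If $H_v$ is part of $U_J$, no piece inside $J$ has a mark in $X_v$. By Lemmas B.2 and B.3, the part of the answer in $U_J$ has sketch $a_J(\Theta_K\theta)$.
- If $K$ is a piece of $v$, the child supplies the sketch for each profile $\pi$. The query is "$x\in H_v$, $x$ has profile $\pi$, and $\theta^v(x)$", where $(\neg\varphi)^v$ means $\neg\varphi^v$.

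For each $K$ and $\theta$, keep the children of the second kind with a nonempty answer in a search tree, together with their number. All these parts have different homes. So $a_K(\theta)$ is $\mathtt{spread}$ if the inherited sketch is $\mathtt{spread}$ or the total number of homes exceeds $qd$. Otherwise it is the merge of the lists. This takes time $O(\Delta^c)$.

**Cost.** A stage is processed in three steps.

1. Recompute the rules and substitutions bottom-up on the ancestors of changed pieces.
2. Send the new splits and changed descriptions to the affected children, and collect their reports. For this purpose each node keeps a list of the children for which it is a piece.
3. Recompute the values $a_K$ in order of depth, visiting only nodes that are new, were just split, or have a changed input.

Step 1 performs $O(phL)$ recomputations in total. Step 2 sends $O(h\sum_vp_v)$ descriptions. By (A1) and Lemma 4.4, it receives $O(d^\lambda h\sum_vp_v)$ reports.

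It remains to count the changes of $a_J(\theta)$ at split nodes $J$, since each causes two recomputations in step 3. The set $U_J$ changes only when $J$ becomes split for some child. Over all $J$, this happens at most $\sum_vp_v$ times. Between such events the sketched set moves monotonically by (A1), so its sketch changes $O(d^\lambda)$ times. The total is $O(d^\lambda(p+\sum_vp_v))$ changes, and the time bound follows. ∎

### B.6 Proof of Lemma 4.8

Each set $S(b)$ is a single bit. Store these bits, starting with 0 at every new endpoint. Whenever a piece receives a description or one of its entry bits rises, evaluate its rule and raise its exit bits accordingly. Continue until nothing changes.

By (A1) and the monotonicity of rules, the stored bits never exceed the run. At the end of a stage, each exit bit is at least the value of its rule. By the induction that defines the run, the stored bits are then at least the run, and so equal to it.

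Each bit rises at most once, so there are $O(ph)$ evaluations in total. Queries are re-evaluated on the pieces visited. ∎

## C Proofs from Section 6

*Proof of Theorem 6.1.* For parts 1 and 2, let $\Gamma$ be an instance of $k$-Clique.

(1) A subgraph-closed class that is not nowhere dense contains, for some fixed $\rho$, the $\rho$-subdivision of every graph [14, 21]. Use the subdivision of $\Gamma$ as the frame, with one time point and a log predicate that holds on the original vertices. A first-order sentence says that $k$ original vertices are pairwise joined by paths of length $\rho+1$. The input size is linear in that of $\Gamma$, so a common exponent $c$ contradicts ETH.

(2) Let the elements be the vertices of $\Gamma$. Use one time point for each edge, at which a unary predicate $P$ holds exactly on the two ends of that edge. Add one final time point. There,

$$x\ne y\wedge\big(\top\ \mathsf{Since}\ (P(x)\wedge P(y))\big)$$

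defines adjacency in $\Gamma$. So a policy depending only on $k$ decides $k$-Clique on an input of linear size.

(3) Let $A,B\subseteq\{0,1\}^k$ have $n$ vectors each. Take $A$ as the set of elements and $T=k+1$. For $t\le k$, let $P(a)$ hold at $t$ exactly when $a_t=1$. Let $Q$ be nullary, and take the policy

$$\exists x\,\neg\big(\top\ \mathsf{Since}\ (P(x)\wedge Q)\big).$$

For each $b\in B$ in turn, overwrite $Q$ at every $t\le k$ with $b_t$. The verdict at $T$ is then true exactly when some $a\in A$ is orthogonal to $b$. Since $N=O(nk)$, total time $O(N^{2-\delta})$ contradicts the Orthogonal Vectors hypothesis. ∎

A variant of part 2 explains why sparsity is required of the ranges and not only of the true atoms. Prepend a time point at which a binary predicate $R$ is unknown on all pairs, and let $R$ be false afterwards. No binary atom is ever true, and the log is still specified by linearly many updates. Yet at the final time point, for distinct $x$ and $y$, the formula $\big(\neg(P(x)\wedge P(y))\big)\ \mathsf{Since}\ R(x,y)$ is false exactly on the edges of $\Gamma$.
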